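\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}

\begin{document}

\title[A Short Proof for the Cascade of Homotopies]
      {A Short Proof that the Cascade of Homotopies Computes Generic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent The cascade of homotopies of A.~Sommese and J.~Verschelde
computes generic points on every irreducible component of the solution
set of a polynomial system. Its justification relies on Bertini's
theorem and on the theory of flat families. This article gives a short
proof, multiplicities included, that uses neither. After one division,
each homotopy of the cascade becomes the lifting of a line segment
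through a fixed map between manifolds of equal dimension. The paths
then run in the sheets of a covering, and an interpolation formula
counts those that end at a given solution.

\bigskip

\noindent {\bf AMS Subject Classification.} 65H10, 65H20, 14Q65.

\noindent {\bf Keywords.} polynomial system, homotopy continuation,
cascade, generic points, witness set, covering, multiplicity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let
\begin{equation}
 f(x) := \left[\begin{array}{c} f_1(x)\\ \vdots\\ f_n(x)\end{array}\right]
\end{equation}
be a system of $n$ polynomials on $\cc^n$, or more generally of $n$
algebraic functions on a connected algebraic manifold of dimension $n$,
not all identically zero. Numerically, an $i$-dimensional irreducible
component of $f^{-1}(0)$ is known through the points in which it meets
$i$ general hyperplanes. Sommese and Wampler \cite{SW} found such
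generic points by solving a separate system for each $i$. Sommese and
Verschelde \cite{SV} then showed that only one system has to be solved
from scratch. They embed $f=\sE_0$ into systems $\sE_i$ with slack
variables $z_1,\ldots,z_i$, join $\sE_i$ to $\sE_{i-1}$ by a homotopy
$H_i$, and proceed as follows.

\begin{algorithm}\label{cascade} {\rm The cascade of \cite{SV}.

\smallskip

\begin{tabular}{l}
$\sZ_n$ := the solutions of $\sE_n=0$;\\
for $i=n-1,\ldots,0$ do\\
\quad follow the paths of $H_{i+1}$ that start at $\sZ_{i+1}$,
      from $t=1$ to $t=0$;\\
\quad $\sX_i$ := the limits with $z_i=0$ (all limits, if $i=0$);\\
\quad $\sZ_i$ := the other limits;\\
end for.
\end{tabular}}
\end{algorithm}

\noindent Their main theorem \cite[Theorem 3]{SV} states that, for
generic parameters,
\begin{enumerate}
\item $\dim f^{-1}(0)$ is the largest $i$ for which $\sX_i$ is
  nonempty; and
\item every $i$-dimensional irreducible component $W$ of $f^{-1}(0)$
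  has $\deg(W)$ generic points in $\sX_i$, multiplicities being counted.
\end{enumerate}

The proof in \cite{SV} has four parts. Bertini's theorem, applied to a
larger family of systems, makes the start solutions nonsingular. Generic
flatness makes the paths regular. A local extension lemma, deduced from
the flatness of finite maps on Cohen--Macaulay spaces, produces paths
near each isolated solution at $t=0$. Finally these paths are followed
back to $t=1$, where one must exclude that they start at solutions the
algorithm does not continue. The later treatments known to us
\cite{SVW1,SVW2,SWbook} widen the setting, and likewise rest on general
theorems about isolated solutions in algebraic families.

\smallskip

Our proof starts by eliminating the slack variables and {\em dividing by
the equation of the last hyperplane}. This turns $H_i=0$ into
\begin{equation*}
  g_i(x)=t^2\Lambda_i,
\end{equation*}
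where the map $g_i$ depends neither on $t$ nor on the random vector
$\Lambda_i$. The division removes exactly the solutions that the
algorithm does not continue. So the start solutions form a whole generic
fiber of $g_i$, and the paths are all the lifts of a generic segment.
This observation replaces the first, second and fourth parts above. In
place of the third, we only have to count the sheets of one map near an
isolated zero. A dimension count gives at least one sheet, which already
proves the theorem without multiplicities. Interpolation gives the exact
number.

\smallskip

The division, and the proof built on it, are what this paper
contributes; the tools are old. Slack variables are eliminated in
\cite{SVW2} and \cite{SWbook}. A homotopy that only scales a constant
right-hand side is known as a Newton homotopy \cite{AG}. It is common to
regard paths as lifts through a branched covering; see \cite{DLR} for a
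proof of this kind for another homotopy. That a generic real segment
misses a complex hypersurface is the trick of Morgan and Sommese
\cite{MS}. The equality of the local number of sheets with the
multiplicity is classical \cite{Pal}, \cite[Chapter 5]{AGV}. Since it is
a special case of the local extension lemma of \cite{SV}, we prove it in
full. We do so by combining Kronecker's interpolation formula \cite{Kro},
the holomorphy of the trace of a form \cite{Gri}, and the trace
computation of Scheja and Storch \cite{SS}.

\smallskip

Section two contains the definitions, the precise theorem and its proof.
Section three follows the paths in an example. The facts about coverings
used in section two are proved in section four, which is independent of
the rest of the paper.

\section{The Embedding as a Lifting Problem}

We keep the generality of \cite{SV}. Let $X\subset\cc^A$ be a connected
algebraic manifold of dimension $n\ge1$, and let $f_1,\ldots,f_n$ be
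algebraic functions on $X$, i.e., rational functions without poles on
$X$. We assume that $f$ is not identically zero, so that $V:=f^{-1}(0)$
has dimension less than $n$.

The parameters are $n$ affine linear functions $L_1,\ldots,L_n$ on
$\cc^A$ and $n$ vectors $\Lambda_1,\ldots,\Lambda_n\in\cc^n$. Together
they form a point $y$ of $Y:=\cc^{n\times(A+1)}\times\cc^{n\times n}$.
As in \cite{SV}, a statement holds for {\em generic} $y$ if it holds
outside a proper real algebraic subset of $Y$. For $1\le i\le n$ the
homotopy on $X\times\cc^i$ is
\begin{equation}
 H_i(x,z,t):=\left[\begin{array}{c}
   f(x)+\sum_{j<i}z_j\Lambda_j+tz_i\Lambda_i\\[2pt]
   L_j(x)+z_j\quad(1\le j<i)\\[2pt]
   tL_i(x)+z_i
 \end{array}\right],
\end{equation}
and the embedded systems are $\sE_i(x,z):=H_i(x,z,1)$ and $\sE_0:=f$.

The {\em multiplicity} of an isolated solution $p$ of a system $h=0$ is
$\dim_\cc\sO_p/(h)$. Here $\sO_p$ is the ring of convergent power series
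at $p$, and $(h)$ is the ideal generated by the entries of $h$.

Let $M_i:=\{L_1=\cdots=L_i=0\}$, with $M_0:=\cc^A$. For generic $y$, the
space $M_i$ misses any given algebraic set of dimension less than $i$.
It meets a given irreducible set $W$ of dimension $i$ in a fixed finite
number $\deg(W)\ge1$ of points; this is the definition of the degree
\cite[\S5A]{Mum}. These points thus avoid any prescribed proper algebraic
subset of $W$, and are called {\em generic points} of $W$. If $W$ is a
component of $V$ and $p\in W\cap M_i$, we write $m(p)$ for the
multiplicity of $p$ as a solution of $f=0$, $L_1=\cdots=L_i=0$. This is
the usual multiplicity of the component $W$, and $\sum_p m(p)$ is the
degree of $W$ counted with multiplicity.

\smallskip

We now eliminate $z$. Put
\begin{equation}
  F_i(x):=f(x)-\sum_{j=1}^{i}L_j(x)\Lambda_j,\qquad 0\le i\le n.
\end{equation}
The last $i$ equations of $H_i=0$ say that $z_j=-L_j(x)$ for $j<i$ and
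$z_i=-tL_i(x)$. Substituting these values, which does not change
multiplicities, leaves
\begin{equation}\label{eliminated}
  F_{i-1}(x)=t^2L_i(x)\Lambda_i .
\end{equation}
We therefore identify solutions with their $x$-coordinates. In particular
$\sE_i=0$ becomes $F_i=0$, and for its solutions $z_i=0$ means $L_i(x)=0$.
On the open set $U_i:=\{x\in X\mid L_i(x)\ne0\}$, equation
(\ref{eliminated}) reads
\begin{equation}\label{lifting}
  g_i(x)=t^2\Lambda_i,\qquad\mbox{where}\quad
  g_i:=F_{i-1}/L_i:U_i\to\cc^n .
\end{equation}
The set of solutions of $\sE_i=0$ with $z_i\ne0$ is thus
\begin{equation}
  \sZ_i:=g_i^{-1}(\Lambda_i),
\end{equation}
and we put $\sZ_0:=\emptyset$.

Let $\delta$ be a nonzero polynomial on $\cc^N$. We call a holomorphic
map to $\cc^N$ a {\em covering off $\delta$} if every point where
$\delta\ne0$ has a neighborhood whose preimage is a disjoint union of
finitely many open sets, possibly none, each mapped biholomorphically
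onto it.

\begin{lemma}\label{key}
For generic $y$ and each $i=1,\ldots,n$:
\begin{enumerate}
\item $g_i$ is a covering off a polynomial $\delta$ such that
  $\delta(t^2\Lambda_i)\ne0$ for $0<t\le1$;
\item if $i<n$, then $L_{i+1}$ has no zero on $\sZ_i$; and
\item $F_i^{-1}(0)$ is the disjoint union of $V\cap M_i$ and the finite
  set $\sZ_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=(\Lambda_i,y')$, and note that $g_i$ depends only on $y'$. The
pairs $(x,y')$ with $x\in X$ and $L_i(x)\ne0$ form a connected algebraic
manifold $U$ with $\dim U=\dim Y$. Consider
\begin{equation*}
  G:U\to Y,\qquad G(x,y'):=(g_i(x),y').
\end{equation*}
Let $K\subset U$ be the proper algebraic subset where $L_{i+1}(x)=0$,
with $K:=\emptyset$ if $i=n$. By Theorem~\ref{covering}, $G$ is a
covering off a polynomial $\delta_i$ that vanishes on $G(K)$.

The $y$ for which $\delta_i(t^2\Lambda_i,y')=0$ for some $t\in(0,1]$ form
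the image of $\{\delta_i=0\}\times(0,1]$ under
$(w,y',t)\mapsto(w/t^2,y')$. This image is semialgebraic of real
dimension at most $(\dim_{\mathbb R}Y-2)+1$, so it lies in a proper real
algebraic subset of $Y$ \cite[\S2.8]{BCR}. Take $y$ outside these subsets
for all $i$. Restricting $G$ to the fixed value of $y'$ gives (1), with
$\delta:=\delta_i(\cdot,y')$. Since $\delta_i(y)\ne0$, we have
$y\notin G(K)$, which is (2).

The two sets in (3) are disjoint and lie in $F_i^{-1}(0)$, and $\sZ_i$ is
finite by (1). Conversely let $F_i(x)=0$. If $x\in M_i$, then $f(x)=0$.
Otherwise take the largest $j\le i$ with $L_j(x)\ne0$. Then
$F_j(x)=F_i(x)=0$, so $x\in\sZ_j$, and (2) forces $j=i$.
\end{proof}

By Lemma~\ref{key}(1), the segment $t\mapsto t^2\Lambda_i$, $0<t\le1$,
has one lift through $g_i$ starting at each point of $\sZ_i$. By
(\ref{lifting}) these lifts consist of nonsingular solutions of $H_i=0$.
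Nonsingular solutions continue uniquely, so {\em the paths of $H_i$
starting at $\sZ_i$ are exactly the lifts of the segment}. In particular
they exist and are smooth on all of $(0,1]$.

For $0\le i<n$, consider the limits in $X$, as $t\to0$, of the paths of
$H_{i+1}$ starting at $\sZ_{i+1}$. Let $\sX_i$ consist of the limits with
$z_i=0$ (all limits, if $i=0$), each counted once for every path that
converges to it. The first two assertions below are the theorem of
\cite{SV}, with the multiplicities made explicit. The third says that
our $\sZ_i$ and $\sX_i$ are the sets computed by Algorithm~\ref{cascade}.

\begin{theorem}\label{main}
For generic $y$ the following hold.
\begin{enumerate}
\item The largest $i$ with $\sX_i\ne\emptyset$ is $\dim V$. If $V$ is
  empty, so is every $\sX_i$.
\item Let $W$ be any irreducible component of $V$, and $i$ its dimension.
  The points of $\sX_i$ on $W$ are the $\deg(W)$ generic points
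  $W\cap M_i$. Each such point $p$ is an isolated solution of $\sE_i=0$,
  of some multiplicity $\mu(p)\ge m(p)$, and occurs in $\sX_i$ exactly
  $\mu(p)$ times.
\item $\sZ_n$ is the whole solution set of $\sE_n=0$. For $0<i<n$, the
  limits with $z_i\ne0$ of the paths of $H_{i+1}$ starting at $\sZ_{i+1}$
  are the points of $\sZ_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
For generic $y$, Lemma~\ref{key} holds, and every component $W$ of $V$,
of dimension $k$ say, satisfies
\begin{equation}\label{slices}
 \begin{array}{l}
  W\cap M_k\mbox{ consists of }\deg(W)
     \mbox{ points, none on another component,}\\
  W\cap M_{k+1}=\emptyset .
 \end{array}
\end{equation}
Note that Lemma~\ref{key}(3) is trivially true for $i=0$ as well.

By (\ref{eliminated}), a limit of a path of $H_{i+1}$ is a zero of $F_i$.
So by Lemma~\ref{key}(3) we have $\sX_i\subset V\cap M_i$, and the other
limits lie in $\sZ_i$. For $i>\dim V$ the set $V\cap M_i$ is empty by
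(\ref{slices}). Hence $\sX_i=\emptyset$ for $\dim V<i<n$, and
$F_n^{-1}(0)=\sZ_n$.

Conversely let $i<n$, and let $p$ lie in $\sZ_i$, or in $W\cap M_i$ for
a component $W$ of dimension $i$. By Lemma~\ref{key}(3) and
(\ref{slices}), $p$ is an isolated zero of $F_i$; let $\mu(p)\ge1$ be its
multiplicity. Moreover $L_{i+1}(p)\ne0$, by Lemma~\ref{key}(2) in the
first case and by (\ref{slices}) in the second. Thus $p$ is an isolated
zero of $g_{i+1}=F_i/L_{i+1}$ of the same multiplicity. By
Lemma~\ref{counting}, exactly $\mu(p)$ of the paths starting at
$\sZ_{i+1}$ converge to $p$. In the second case $\mu(p)\ge m(p)$, because
$(F_i)\subset(f,L_1,\ldots,L_i)$.

This proves (2) and (3). Applying (2) to a component of maximal dimension
completes the proof of (1).
\end{proof}

\section{A Worked Out Example}

Take $f=(x_1^2,\,x_1x_2,\,x_2^2)^T$ on $\cc^3$, with generic parameters.
The solution set is the $x_3$-axis, which meets $M_1$ in one point $p$.
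The local algebra of $f=0$, $L_1=0$ at $p$ has the basis $1,x_1,x_2$, so
$m(p)=3$.

Write $f=q_1\Lambda_1+q_2\Lambda_2+q_3\Lambda_3$. The $q_j$ are general
quadratic forms in $x_1,x_2$, and in the basis
$\Lambda_1,\Lambda_2,\Lambda_3$ equation (\ref{eliminated}) for $H_2$
becomes
\begin{equation}
  q_1=L_1,\qquad q_2=t^2L_2,\qquad q_3=0 .
\end{equation}
The first equation gives $x_3$ as a quadratic polynomial in $x_1,x_2$.
The third defines two lines in the $(x_1,x_2)$-plane. In a linear
coordinate $s$ on either line, the second equation has the form
\begin{equation}
  cs^2=t^2\left(L_2(p)+\alpha s+\beta s^2\right),\qquad c\ne0,
\end{equation}
with the two roots $s=\pm t\sqrt{L_2(p)/c}+O(t^2)$. So there are four
paths, and all converge to $p$. Thus $\sZ_1$ is empty and the cascade
stops. This agrees with
\begin{equation}
  \mu(p)=\dim_\cc\cc\{x_1,x_2\}/(q_2,q_3)=4 .
\end{equation}
The inequality $\mu(p)\ge m(p)$ in Theorem~\ref{main} can therefore be
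strict: the number of paths bounds the multiplicity of a component, but
need not equal it.

\section{A Covering Theorem and a Local Counting Lemma}

We begin with two standard facts, and include their short proofs.

\begin{theorem}\label{covering}
Let $U$ be a connected algebraic manifold of dimension $N$, let
$K\subset U$ be a proper algebraic subset, and let $G:U\to\cc^N$ be
algebraic. Then $G$ is a covering off a nonzero polynomial $\delta$ that
vanishes on $G(K)$.
\end{theorem}

\begin{proof}
If a nonzero polynomial vanishes on $G(U)$, take it for $\delta$.
Otherwise the function field of $U$ is a finite extension of
$\cc(w_1,\ldots,w_N)$. It is generated by one element, and after clearing
denominators the minimal polynomial $P(w,v)$ of this element is monic in
$v$ with coefficients in $\cc[w]$. So $U$ and the hypersurface $\{P=0\}$
become isomorphic over $\cc^N$ when a proper algebraic subset is deleted
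from each. These two subsets and $K$ have dimension less than $N$. Hence
some nonzero multiple $\delta$ of the discriminant of $P$ vanishes on
their images. Over $\{\delta\ne0\}$ the map $G$ is the projection of
$\{P=0\}$. There the roots of $P(w,\cdot)$ are simple, and so are locally
holomorphic functions of $w$.
\end{proof}

\begin{lemma}\label{removable}
Let $\Omega\subset\cc^N$ be open and let $\delta$ be a nonzero
polynomial. A square integrable holomorphic function $\psi$ on
$\Omega\setminus\{\delta=0\}$ extends holomorphically to $\Omega$.
\end{lemma}

\begin{proof}
Choose linear coordinates $(\xi,\zeta)\in\cc^{N-1}\times\cc$ in which
$\delta$ is, up to a constant, monic in $\zeta$. Each point of $\Omega$
has a neighborhood $O\times E$ with closure in $\Omega$, where $E$ is a
disc and $\delta\ne0$ on $O\times\partial E$. By Fubini's theorem,
$\psi(\xi,\cdot)$ is square integrable on $E$ for almost all $\xi$. Its
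finitely many singularities are then removable, because the terms of a
Laurent series are orthogonal on annuli and no negative power of $\zeta$
is square integrable near $0$. So the Cauchy integral of $\psi$ over
$\partial E$, which is holomorphic on $O\times E$, equals $\psi$ for
almost all $\xi$, and by continuity wherever $\psi$ is defined.
\end{proof}

\begin{lemma}[Local Counting Lemma]\label{counting}
Let $U$ be a connected algebraic manifold of dimension $n$, and let
$g:U\to\cc^n$ be algebraic and a covering off $\delta$. Let
$\Lambda\in\cc^n$ satisfy $\delta(t^2\Lambda)\ne0$ for $0<t\le1$. If $p$
is an isolated zero of $g$ of multiplicity $\mu$, then exactly $\mu$
lifts of the segment $t\mapsto t^2\Lambda$ converge to $p$ as $t\to0$.
\end{lemma}

\begin{proof}
{\em Paths and sheets.} Take holomorphic coordinates centered at $p$, and
a small open ball $D$ about $p$ whose closure contains no other zero of
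$g$. Let $B\subset\cc^n$ be an open ball about $0$ that misses
$g(\partial D)$. The set $B^*:=B\setminus\{\delta=0\}$ is connected, and
$D\cap g^{-1}(B^*)$ is open and closed in $g^{-1}(B^*)$. It therefore
covers $B^*$ with a constant number $d$ of sheets.

Once $t^2\Lambda\in B$, no lift meets $\partial D$. So $d$ lifts stay
inside $D$ and the others stay outside. Those inside can accumulate only
at zeros of $g$, and hence converge to $p$. It remains to show that
$d=\mu$.

If $\delta\circ g$ were identically zero, $g$ would map $U$ into a
hypersurface. Every component of every fiber would then have positive
dimension \cite[\S3A]{Mum}, whereas $p$ is isolated. Since $U$ is
connected, it follows that
\begin{equation}\label{dense}
  \mbox{the points $x$ with $g(x)\in B^*$ are dense in a neighborhood
  of $p$.}
\end{equation}
In particular $d\ge1$, which suffices if multiplicities are ignored.

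\smallskip

{\em Interpolation.} Let $g'$ be the Jacobian matrix and $J:=\det g'$.
For $x,u\in D$ put
\begin{equation*}
  Q(x,u):=\int_0^1 g'(u+s(x-u))\,ds,\qquad \Delta(x,u):=\det Q(x,u).
\end{equation*}
Then $g(x)-g(u)=Q(x,u)(x-u)$. So $\Delta(x,u)=0$ for distinct points
$x,u$ of the same fiber, while $\Delta(u,u)=J(u)$. For any function $h$
on $D$ this gives
\begin{equation}\label{interpolation}
  h(x)=\sum_{u\in D,\ g(u)=g(x)}\frac{h(u)\Delta(x,u)}{J(u)}
  \qquad\mbox{if } x\in D,\ g(x)\in B^*.
\end{equation}

Let $h_1,\ldots,h_\mu$ represent a basis of $\sO_p/(g)$. By the
Nullstellensatz, $(g)$ contains all monomials of some degree $r$.
Taylor's formula in $x$, with remainder of order $r$, therefore gives
convergent power series $b_k$ and $c_j$ with
\begin{equation}\label{expansion}
  \Delta(x,u)=\sum_{k=1}^{\mu}h_k(x)b_k(u)+\sum_{j=1}^n g_j(x)c_j(x,u).
\end{equation}
The number $d$ of lifts converging to $p$ does not depend on $D$. So we
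may take $D$ so small that (\ref{expansion}) holds on $D\times D$, with
all the functions in it bounded and holomorphic.

\smallskip

{\em Sums over fibers.} For a bounded holomorphic function $\varphi$ on
$D\times D$, the sum
\begin{equation*}
  T[\varphi](x,w):=\sum_{u\in D,\ g(u)=w}\frac{\varphi(x,u)}{J(u)}
\end{equation*}
is holomorphic on $D\times B^*$. By the Cauchy--Schwarz inequality,
$|T[\varphi]|^2$ is at most a constant times $\sum_u|J(u)|^{-2}$. The
real Jacobian determinant of $g$ is $|J|^2$, so a change of variables
gives
\begin{equation*}
  \int_{B^*}\ \sum_{u\in D,\ g(u)=w}|J(u)|^{-2}\ d\,{\rm vol}(w)
  ={\rm vol}\left(D\cap g^{-1}(B^*)\right)<\infty .
\end{equation*}
By Lemma~\ref{removable}, $T[\varphi]$ extends holomorphically to
$D\times B$. In particular the functions $\tau_{kl}:=T[b_k(u)h_l(u)]$,
which depend only on $w$, are holomorphic on $B$.

\smallskip

{\em The count.} Substitute (\ref{expansion}) into (\ref{interpolation}),
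with $h=h_l$:
\begin{equation*}
  h_l(x)=\sum_k h_k(x)\,\tau_{kl}(g(x))
        +\sum_j g_j(x)\,T[h_l(u)c_j(x,u)](x,g(x)).
\end{equation*}
By (\ref{dense}) this holds for all $x$ near $p$. Modulo $(g)$ it reads
$h_l\equiv\sum_k\tau_{kl}(0)h_k$, so $(\tau_{kl}(0))$ is the
$\mu\times\mu$ identity matrix. On the other hand, put $x=u$ in
(\ref{expansion}), divide by $J(u)$, and sum over the $d$ points of $D$
above $w\in B^*$. The result is
\begin{equation*}
  d=\sum_k\tau_{kk}(w)+\sum_j w_j\,T[c_j(u,u)](w).
\end{equation*}
Letting $w\to0$ gives $d=\mu$.
\end{proof}

\section{Conclusions and Future Directions}

Each step of the cascade lifts a segment through the map $F_{i-1}/L_i$.
The nonsingularity of the start solutions, the regularity of the paths
and the completeness of the start set all follow from one condition: the
segment avoids a hypersurface off which this map is a covering. What
remains is a local count of sheets.

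\smallskip

We used the smoothness of $X$, which is also assumed in \cite{SV}, to
take coordinates at the end points. In \cite{SVW1} the cascade is run on
algebraic sets that may be singular. It would be useful to have an
equally direct count of the paths ending at singular points of such a
set.

\begin{thebibliography}{99}

\bibitem{AG}
E.L. Allgower and K.~Georg.
\newblock {\em Numerical Continuation Methods, an Introduction}.
\newblock Springer--Verlag, 1990.

\bibitem{AGV}
V.I. Arnold, S.M. Gusein-Zade, and A.N. Varchenko.
\newblock {\em Singularities of Differentiable Maps, Volume I}.
\newblock Birkh\"auser, 1985.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real Algebraic Geometry}.
\newblock Springer--Verlag, 1998.

\bibitem{DLR}
T.~Duff, A.~Leykin, and J.I. Rodriguez.
\newblock $u$-generation: solving systems of polynomials
  equation-by-equation.
\newblock arXiv:2206.02869, 2022.

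\bibitem{Gri}
P.A. Griffiths.
\newblock Variations on a theorem of Abel.
\newblock {\em Invent. Math.}, 35:321--390, 1976.

\bibitem{Kro}
L.~Kronecker.
\newblock \"Uber einige Interpolationsformeln f\"ur ganze Functionen
  mehrer Variabeln.
\newblock {\em Monatsber. K\"onigl. Preuss. Akad. Wiss. Berlin}, 1865.

\bibitem{MS}
A.P. Morgan and A.J. Sommese.
\newblock Coefficient-parameter polynomial continuation.
\newblock {\em Appl. Math. Comput.}, 29:123--160, 1989.

\bibitem{Mum}
D.~Mumford.
\newblock {\em Algebraic Geometry I: Complex Projective Varieties}.
\newblock Springer--Verlag, 1976.

\bibitem{Pal}
V.P. Palamodov.
\newblock Multiplicity of holomorphic mappings.
\newblock {\em Funct. Anal. Appl.}, 1:218--226, 1967.

\bibitem{SS}
G.~Scheja and U.~Storch.
\newblock \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten.
\newblock {\em J. Reine Angew. Math.}, 278/279:174--190, 1975.

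\bibitem{SV}
A.J. Sommese and J.~Verschelde.
\newblock Numerical homotopies to compute generic points on positive
  dimensional algebraic sets.
\newblock {\em J. Complexity}, 16:572--602, 2000.
\newblock We refer to the arXiv version of June 1999.

\bibitem{SVW1}
A.J. Sommese, J.~Verschelde, and C.W. Wampler.
\newblock Homotopies for intersecting solution components of polynomial
  systems.
\newblock {\em SIAM J. Numer. Anal.}, 42:1552--1571, 2004.

\bibitem{SVW2}
A.J. Sommese, J.~Verschelde, and C.W. Wampler.
\newblock An intrinsic homotopy for intersecting algebraic varieties.
\newblock {\em J. Complexity}, 21:593--608, 2005. arXiv:math/0404108.

\bibitem{SW}
A.J. Sommese and C.W. Wampler.
\newblock Numerical algebraic geometry.
\newblock In {\em The Mathematics of Numerical Analysis}, volume~32 of
  {\em Lectures in Applied Mathematics}, pages 749--763. AMS, 1996.

\bibitem{SWbook}
A.J. Sommese and C.W. Wampler.
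\newblock {\em The Numerical Solution of Systems of Polynomials Arising
  in Engineering and Science}.
\newblock World Scientific, 2005.

\end{thebibliography}

\end{document}
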